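# A short proof of the structure theorem for robust multi-hop MIMO relaying

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xing, Fei, Ma, Wu and Poor determined the optimal linear transceiver for a multi-hop amplify-and-forward system with Gaussian channel estimation errors, under four classes of objectives. We give a short, self-contained proof. Every feasible design satisfies one family of linear inequalities, which follows from the fact that a contraction of rank $r$ has trace of modulus at most $r$. Each objective is then handled by substituting test matrices. The only spectral results assumed are the singular value decomposition and the Courant–Fischer formula.

## 1. Previous work and what is new

With perfect channel knowledge, the optimality of channel diagonalization for Schur-convex and Schur-concave objectives is due to Palomar, Cioffi and Lagunas [2] for one hop, and to Rong and Hua [3] for any number of hops. Single hops with estimation errors were treated in [4, 5]. The robust multi-hop theorem is due to Xing, Fei, Ma, Wu and Poor [1, Properties 1–4].

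The proof in [1] passes through four successive optimization problems and occupies four appendices. The later matrix-monotonic framework [6, 7] covers more constraints and objectives but keeps the same plan. It optimizes auxiliary unitary matrices by matrix inequalities, and then characterizes the Pareto optima of each hop. These are the simplest proofs I know of.

The contribution here is a simpler proof of the same theorem. It is organized around the inequality

$$\operatorname{tr}(W\Phi)\ \ge\ \sum_i\lambda_i(W)\,e_i\qquad\text{for all }W\succeq0. \tag{$\star$}$$

Here $\Phi$ is the error matrix of an arbitrary feasible design. The $e_i$ are the stream errors of a diagonal design that does not depend on $W$. The table shows what this removes.

| Used in [1] | Used here |
|---|---|
| Horn's product inequality, iterated over the hops, and the theorem that log-majorization implies weak majorization | One rank count for the whole chain |
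| Schur's theorem on diagonals and eigenvalues, and a Schur-concavity check for each reduced objective | Substituting $\Phi^{-1}$, $I$ and coordinate projections into $(\star)$ |
| Lemma 12 of [2] on optimal precoders | The same rank count, with two factors |
| A preliminary proof that optima use full power, and a change of constraint | One identity, valid at every power |
| Optimization over $K+1$ auxiliary unitary matrices | Not needed |

The rank count proves a classical trace inequality of von Neumann and Fan [8]. Fan derived it from inequalities of Horn and Pólya (see [9]), so I prove it directly instead of citing it. The decomposition into partial isometries used for this is standard, and I claim no novelty for that lemma. The whitened hop matrices $A_k$ and the normalizations $B,C$ below come from [1], but no result of [1] is assumed.

## 2. The theorem

Eigenvalues $\lambda_i$ and singular values $s_i$ are listed in nonincreasing order, and singular values are padded with zeros.

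### The problem

There are $N$ streams and $K$ hops. Hop $k$ has an estimated channel $H_k\in\mathbb C^{m_k\times n_k}$ with $m_k,n_k\ge N$. It has error correlation matrices $\Sigma_k,\Psi_k\succeq0$, noise variance $\sigma_k^2>0$ and power budget $p_k>0$. Put $m_0=N$ and

$$\mathcal N_k(X)=\operatorname{tr}(\Psi_kX)\,\Sigma_k+\sigma_k^2I .$$

A *design* consists of matrices $P_k\in\mathbb C^{n_k\times m_{k-1}}$ and an equalizer $G\in\mathbb C^{N\times m_K}$. As in [1, Section II], its transmit and receive covariances are

$$R_0=I,\qquad X_k=P_kR_{k-1}P_k^*,\qquad R_k=H_kX_kH_k^*+\mathcal N_k(X_k),$$

and its mean-square-error matrix is

$$\Phi=I-GT-T^*G^*+GR_KG^*,\qquad T=H_KP_K\cdots H_1P_1 .$$

The design is *feasible* if $\operatorname{tr}X_k\le p_k$ for all $k$. The problem is to minimize one of the following objectives $f(\Phi)$ over feasible designs.

| | $f(\Phi)$ | $g(e)$ | Unitary $\Omega$ |
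|---|---|---|---|
| 1 | $\operatorname{tr}(W\Phi)$, with $W\succeq0$ | $\sum_i\lambda_i(W)e_i$ | ordered eigenvectors of $W$ |
| 2 | $\log\det\Phi$ | $\sum_i\log e_i$ | arbitrary |
| 3 | $\psi(d)$, with $\psi$ Schur-convex | $\psi(\bar e,\dots,\bar e)$ | the DFT matrix |
| 4 | $\psi(d)$, with $\psi$ Schur-concave | $\psi(e)$ | $I$ |

Here $d$ is the diagonal of $\Phi$, a bar denotes the arithmetic mean, and $\psi:(0,\infty)^N\to\mathbb R$ is nondecreasing in each coordinate. In every row,

$$f(\Omega\operatorname{diag}(e)\,\Omega^*)=g(e).$$

We need only the definition of Schur-convexity. Write $x\prec y$ if $x$ and $y$ have equal sums and, for each $r$, the sum of the $r$ smallest entries of $x$ is at least the corresponding sum for $y$. Then $\psi$ is Schur-convex if $x\prec y$ implies $\psi(x)\le\psi(y)$, and Schur-concave if $-\psi$ is Schur-convex.

We assume the hypothesis of [1]:

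> **(H)** At each hop, $\Sigma_k$ or $\Psi_k$ is a multiple of the identity.

### The structured designs

We drop the index $k$ when discussing one hop. Set $\alpha=\operatorname{tr}\Sigma/m$, $\beta=\operatorname{tr}\Psi/n$ and

$$B=\alpha p\Psi+\sigma^2I,\qquad C=\frac{\beta p\Sigma+\sigma^2I}{\alpha\beta p+\sigma^2},\qquad J=C^{-1/2}HB^{-1/2}.$$

Let $h_i=s_i(J)$. Let $U$ and $V$ consist of the first $N$ left and right singular vectors in an SVD of $J$.

An *allocation* is an array $q_{ki}\ge0$ with $\sum_{i=1}^Nq_{ki}=p_k$ for each $k$. It determines

$$\rho_{ki}=\frac{q_{ki}h_{ki}^2}{1+q_{ki}h_{ki}^2},\qquad \gamma_i=\prod_{k=1}^K\rho_{ki},\qquad e_i(q)=1-\gamma_i .$$

At each hop put

$$F=\sqrt\xi\,B^{-1/2}V\operatorname{diag}(\sqrt{q_i}),\qquad L=\xi^{-1/2}\operatorname{diag}\big((1+q_ih_i^2)^{-1/2}\big)\,U^*C^{-1/2}, \tag{1}$$

where $\xi>0$ is chosen so that $\operatorname{tr}FF^*=p$. The *structured design* for $q$ is

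$$P_1=F_1\Omega^*,\qquad P_k=F_kL_{k-1}\quad(k\ge2),\qquad G=\Omega\operatorname{diag}(\sqrt{\gamma_i})\,L_K. \tag{2}$$

**Theorem.** Assume (H).

**(a)** For every allocation $q$, the structured design has $X_k=F_kF_k^*$, and so uses exactly the available power. Its equalizer is the linear MMSE equalizer $T^*R_K^{-1}$, and its error matrix is $\Omega\operatorname{diag}(e(q))\,\Omega^*$.

**(b)** For every feasible design there is an allocation $q$ such that $f(\Phi)\ge g(e(q))$ for all objectives of types 1–4 simultaneously.

Consequently, the design problem has the same infimum as the scalar problem of minimizing $g(e(q))$ over allocations. One infimum is attained if and only if the other is, and every scalar minimizer gives a globally optimal design through (1) and (2).

By compactness, the infimum is attained for objectives 1 and 2, and for objectives 3 and 4 when $\psi$ is continuous. No assumption is made on the ranks of the channels. Section 4 shows that the structure (1) is also necessary outside degenerate cases.

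## 3. Proof

### The rank count

**Lemma.** If the product $M_1\cdots M_\ell$ is square, then

$$|\operatorname{tr}(M_1\cdots M_\ell)|\le\sum_i\prod_{j=1}^\ell s_i(M_j). \tag{3}$$

For $r\times r$ matrices $M,Y\succeq0$,

$$\operatorname{tr}(MY)\ge\sum_i\lambda_{r+1-i}(M)\,\lambda_i(Y). \tag{4}$$

*Proof.* Rewrite the SVD $M_j=\sum_is_i(M_j)u_{ji}v_{ji}^*$ as

$$M_j=\sum_r\delta_{jr}E_{jr},\qquad \delta_{jr}=s_r(M_j)-s_{r+1}(M_j)\ge0,\qquad E_{jr}=\sum_{i\le r}u_{ji}v_{ji}^* .$$

The product $E_{1r_1}\cdots E_{\ell r_\ell}$ has operator norm at most $1$ and rank at most $\min_jr_j$. Its trace therefore has modulus at most $\min_jr_j$. This minimum counts the positive integers $i$ with $i\le r_j$ for all $j$. Expanding the product gives

$$|\operatorname{tr}(M_1\cdots M_\ell)|\le\sum_{r_1,\dots,r_\ell}\big(\min_jr_j\big)\prod_j\delta_{jr_j}=\sum_i\prod_j\sum_{r\ge i}\delta_{jr}=\sum_i\prod_js_i(M_j).$$

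For (4), apply (3) to $\lambda_1(M)I-M$ and $Y$. ∎

### The role of (H)

The hypothesis is used only through the identity

$$\mathcal N(X)=\frac{\operatorname{tr}(BX)}p\,C+\sigma^2\Big(1-\frac{\operatorname{tr}X}p\Big)I. \tag{5}$$

If $\Sigma=\alpha I$, then $C=I$. If $\Psi=\beta I$, then $B=(\alpha\beta p+\sigma^2)I$. In either case (5) follows by substitution.

### Proof of (a)

Suppose that $X=FF^*$ at some hop. Then $\operatorname{tr}X=p$ and $\operatorname{tr}(BX)=\xi p$, so (5) gives $\mathcal N(X)=\xi C$. Hence

$$HF=\sqrt\xi\,C^{1/2}U\operatorname{diag}(h_i\sqrt{q_i}),\qquad R=\xi\,C^{1/2}\big(I+U\operatorname{diag}(q_ih_i^2)U^*\big)C^{1/2}.$$

Multiplying by $L$ gives

$$LRL^*=I,\qquad LHF=\operatorname{diag}(\sqrt{\rho_i}),\qquad \operatorname{diag}(\sqrt{\rho_i})\,LR=(HF)^*.$$

Since $X_1=F_1F_1^*$, the first identity shows by induction that $X_k=F_kF_k^*$ for all $k$. The first two then give

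$$GT=GR_KG^*=\Omega\operatorname{diag}(\gamma)\,\Omega^*,$$

so $\Phi=\Omega\operatorname{diag}(e(q))\,\Omega^*$. The last two give $GR_K=T^*$. ∎

### Proof of (b)

Fix a feasible design and put $A_k=R_k^{-1/2}H_kP_kR_{k-1}^{1/2}$.

**Step 1: choose the allocation at each hop.** Let $\eta>0$ be the largest number with $\mathcal N(X)\succeq\eta C$. Set

$$Z=\eta^{-1}B^{1/2}XB^{1/2},\qquad Y=JZJ^*,\qquad \mu_i=\lambda_i(Y).$$

By (5), $\eta\ge\operatorname{tr}(BX)/p$, so $\operatorname{tr}Z\le p$.

We have $HXH^*=\eta\,C^{1/2}YC^{1/2}$. Thus, for $v\ne0$ and $u=C^{1/2}v$,

$$\frac{v^*HXH^*v}{v^*Rv}\le\frac{u^*Yu}{u^*Yu+u^*u}. \tag{6}$$

Since $AA^*=R^{-1/2}HXH^*R^{-1/2}$, the Courant–Fischer formula turns (6) into

$$s_i(A)^2\le\frac{\mu_i}{1+\mu_i}.$$

Let $J=U_0DV_0^*$ be a compact SVD, with $D=\operatorname{diag}(h_1,\dots,h_r)$ and $r=\operatorname{rank}J$. The matrix $Y_0=DV_0^*ZV_0D$ has eigenvalues $\mu_1,\dots,\mu_r$, and $\mu_i=0$ for $i>r$. By (4),

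$$p\ \ge\ \operatorname{tr}Z\ \ge\ \operatorname{tr}(V_0^*ZV_0)=\operatorname{tr}(D^{-2}Y_0)\ \ge\ \sum_{i\le r}\frac{\mu_i}{h_i^2}\ \ge\sum_{i\le\min(r,N)}\frac{\mu_i}{h_i^2}. \tag{7}$$

Put $q_i=\mu_i/h_i^2$ for $i\le\min(r,N)$ and $q_i=0$ for $r<i\le N$. Then add any unused power to $q_1$. This gives an allocation with

$$\rho_1\ge\dots\ge\rho_N,\qquad s_i(A)^2\le\rho_i\quad(i\le N).$$

Having done this at every hop, put $e=e(q)$. Then $0<e_1\le\dots\le e_N$.

**Step 2: prove $(\star)$.** The product $S=A_K\cdots A_1$ telescopes to $R_K^{-1/2}T$. Completing the square,

$$\Phi=I-S^*S+(GR_K^{1/2}-S^*)(GR_K^{1/2}-S^*)^*\ \succeq\ I-S^*S.$$

For any $N\times N$ matrix $W\succeq0$, apply (3) to $WS^*S=WA_1^*\cdots A_K^*A_K\cdots A_1$. This gives

$$\operatorname{tr}(W\Phi)\ \ge\ \sum_{i=1}^N\lambda_i(W)\Big(1-\prod_ks_i(A_k)^2\Big)\ \ge\ \sum_{i=1}^N\lambda_i(W)\,e_i .$$

**Step 3: substitute into $(\star)$.** Rank-one choices of $W$ show that $\Phi\succeq e_1I\succ0$.

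1. For objective 1, the claim is $(\star)$ itself.

2. Take $W=\Phi^{-1}$. By the arithmetic–geometric mean inequality,
$$1\ \ge\ \frac1N\sum_i\lambda_i(\Phi^{-1})\,e_i\ \ge\ \Big(\frac{\prod_ie_i}{\det\Phi}\Big)^{1/N}.$$
Hence $\log\det\Phi\ge\sum_i\log e_i$.

3. Take $W=I$ to get $\bar d\ge\bar e$. Since $(\bar d,\dots,\bar d)\prec d$,
$$\psi(d)\ge\psi(\bar d,\dots,\bar d)\ge\psi(\bar e,\dots,\bar e).$$

4. Taking coordinate projections for $W$ shows that any $r$ entries of $d$ sum to at least $e_1+\dots+e_r$. Obtain $e'$ from $e$ by adding $\sum_id_i-\sum_ie_i\ge0$ to $e_N$. Then $d\prec e'$, so
$$\psi(d)\ge\psi(e')\ge\psi(e).$$

This proves (b) and completes the proof of the theorem. ∎

## 4. Every optimum has this structure

Properties 3 and 4 of [1] are worded as statements about every optimum. That reading needs a nondegeneracy condition, since for $W=0$ every feasible design is optimal. Under such a condition, it is the equality case of (7).

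**Corollary.** Assume (H) and that every $H_k\ne0$. Assume also that $g(e)$ is strictly increasing in $e_1$ on the set $0<e_1\le\dots\le e_N\le1$. Then every optimal design has $X_k=F_kF_k^*$ at every hop, where $F_k$ is given by (1) for an optimal allocation and some SVD of $J_k$.

The condition on $g$ holds for objective 1 with $W\ne0$, for objective 2, for the maximum MSE, and for every strictly increasing $\psi$.

*Proof.* Apply Step 1 to an optimal design. By the theorem, the resulting $q$ is optimal and $f(\Phi)=g(e)$. Also $\gamma_1>0$. Otherwise $\gamma=0$, and putting all power on stream 1 would be strictly better.

Suppose Step 1 added unused power at some hop. Let $e^0$ be the error vector computed before any such additions. It is nondecreasing, satisfies $(\star)$, and differs from $e$ only in that $e_1^0>e_1$. Step 3 then gives $f(\Phi)\ge g(e^0)>g(e)$, a contradiction.

So all four inequalities in (7) are equalities at every hop.

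- The first gives $\operatorname{tr}X=p$, since otherwise (5) would give $\eta>\operatorname{tr}(BX)/p$.
- The second says that the range of $Z\succeq0$ lies in the range of $V_0$.
- The third, together with (4), says that $Q=I$ minimizes $\operatorname{tr}(D^{-2}QY_0Q^*)$ over unitary $Q$.
- The fourth gives $\mu_i=0$ for $i>N$.

Take $Q=\exp(t\Delta)$, where $\Delta=Y_0D^{-2}-D^{-2}Y_0$ is skew-Hermitian. The derivative of the trace at $t=0$ is $-\operatorname{tr}(\Delta^*\Delta)$, so $\Delta=0$. We may therefore choose the singular vectors so that $Y_0$ is diagonal, with nonincreasing entries within each eigenspace of $D$. Its whole diagonal is then nonincreasing, because otherwise a transposition would lower the trace.

Thus $Z=V\operatorname{diag}(q_i)V^*$, which means $X=(\eta/\xi)FF^*$. Taking traces gives $\eta=\xi$. ∎

## 5. Correspondence with the statements in [1]

**The structure.** The variable $\mathbf F_k$ of [1] is an $n_k\times m_{k-1}$ matrix with $\mathbf F_k\mathbf F_k^*=X_k$. The equation $X_k=F_kF_k^*$ says exactly that

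$$\mathbf F_k=\sqrt{\xi_k}\,(\alpha_kp_k\Psi_k+\sigma_k^2I)^{-1/2}\,V_k\operatorname{diag}(\sqrt{q_{ki}})\,\widetilde U_k^*,$$

where $\widetilde U_k$ is an arbitrary matrix with $N$ orthonormal columns. This is Property 4.

**The constants.** For $X=FF^*$, the relation $\operatorname{tr}(BX)=\xi p$ reads $\xi=\alpha\operatorname{tr}(\Psi X)+\sigma^2$. So $\xi$ is the scalar $\eta_f$ of [1], and solving for it gives the formula stated there:

$$\xi=\frac{\sigma^2}{1-\alpha\operatorname{tr}\big(V^*B^{-1/2}\Psi B^{-1/2}V\operatorname{diag}(q_i)\big)} .$$

By (5), the matrix $\mathbf K_{\mathbf F}/\eta_f$ of [1] equals the constant $C$ at full power.

**The intermediate properties.** The rotations of Properties 1 and 2 are built into (2). In [1], Properties 1–3 are stated without (H), and their optimality conclusions also follow in that generality. Steps 2 and 3 do not use (H) if one takes $e_i=1-\prod_ks_i(A_k)^2$. That bound is attained by aligning the singular vectors of consecutive factors and rotating the source. Full power loses nothing, because scaling $X$ up cannot decrease the left side of (6).

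**The scalar problem.** Minimizing $g(e(q))$ is the problem of [1, Section IV-C], with $q_{ki}=f_{k,i}^2$. It is nonconvex in general. The iterative water-filling applied to it in [1] is a numerical method separate from the structure theorem, and nothing is claimed about it here.
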